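# A short proof of the uniform convergence criterion for Fourier series in $H^\omega\cap V_p[\nu]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esslamzadeh, Goodarzi, Hormozi and Lind, extending a theorem of Chanturiya, characterized the classes $H^\omega\cap V_p[\nu]$ in which every Fourier series converges uniformly. We give a short proof of their full theorem. The only tool from Fourier analysis is Dirichlet's formula. The main simplification is that the blocks of the counterexample are allowed to overlap. One selection of a subsequence then controls the modulus of continuity, the modulus of $p$-variation and the partial sums simultaneously.

## 1. The theorem

Functions $f,g$ are real, continuous and $2\pi$-periodic. We write $\|f\|$ for the supremum norm, $S_nf$ for the $n$th Fourier partial sum, and $\omega(f,\delta)=\sup_{|x-y|\le\delta}|f(x)-f(y)|$. For $I=[x,y]$ put $f(I)=f(y)-f(x)$. For $1\le p<\infty$, the *modulus of $p$-variation* is
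$$
v_p(m,f)=\sup\Big(\sum_{j=1}^m|f(I_j)|^p\Big)^{1/p},
$$
where $I_1,\dots,I_m$ are nonoverlapping subintervals of some interval of length $2\pi$. Requiring that interval to be $[0,2\pi]$ changes $v_p$ by a factor of at most $2$, as one sees by cutting at a multiple of $2\pi$.

Let $\omega$ be a modulus of continuity, that is, a continuous, nondecreasing, subadditive function on $[0,\infty)$ with $\omega(0)=0$. Let $0=\nu(0)<\nu(1)\le\nu(2)\le\cdots$. We assume throughout that
$$
\lim_{t\to0^+}\frac{\omega(t)}t=\infty,\qquad \lim_{k\to\infty}\nu(k)=\infty,\qquad a_k:=\frac{\nu(k)}{k^{1/p}}\ \text{ is nonincreasing}. \tag{H}
$$
The class $H^\omega\cap V_p[\nu]$ consists of the functions with $\omega(f,\delta)=O(\omega(\delta))$ as $\delta\to0^+$ and $v_p(m,f)=O(\nu(m))$ as $m\to\infty$.

Put $\varepsilon_k=(\nu(k)^p-\nu(k-1)^p)^{1/p}$. For $n\ge2$ write $w=\omega(1/n)$ and
$$
\rho(n)=\min_{1\le r\le n-1}\Big\{w\sum_{k=1}^r\frac1k+\sum_{k=r+1}^{n-1}\frac{a_k}{k}\Big\}.
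$$
Let $\theta=\theta(n)$ be any $r$ at which the minimum is attained, and define
$$
\begin{aligned}
\sigma(n)&=w\sum_{k=1}^\theta\frac1k+\sum_{k=\theta+1}^{n-1}\frac{\varepsilon_k}{k},\\
\tau(n)&=w\sum_{k=1}^\theta\frac1k+\sum_{k=\theta+1}^{n-1}\frac{\nu(k)-\nu(k-1)}{k^{1/p}},\\
\eta(n)&=w\sum_{k=1}^\theta\frac1k+\sum_{k=\theta+1}^{n-1}\big(k^{-1/p}-(k+1)^{-1/p}\big)\nu(k).
\end{aligned}
$$
All four quantities are at least $w>0$.

**Theorem.** *Under* (H), *the following are equivalent:*

- (i) *$\|S_nf-f\|\to0$ for every $f\in H^\omega\cap V_p[\nu]$;*
- (ii) *$\sigma(n)\to0$;*
- (iii) *$\rho(n)\to0$;*
- (iv) *$\tau(n)\to0$;*
- (v) *$\eta(n)\to0$.*

*More precisely, fix $n_0\ge2$ with $\omega(1/n_0)\le\nu(1)$. Then:*

- (A) *For $n\ge n_0$ we have $\tau(n)\le\sigma(n)\le\rho(n)\le4p\,\eta(n)\le8p\,\tau(n)$.*
- (B) *Every $f\in H^\omega\cap V_p[\nu]$ satisfies $\|S_nf-f\|=O(\rho(n))$.*
- (C) *For every infinite set $E$ of integers $n\ge n_0$, there is $f\in H^\omega\cap V_p[\nu]$ with $S_nf(0)-f(0)\ge\sigma(n)/(4\pi)$ for infinitely many $n\in E$.*

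It suffices to prove (A)–(C). Indeed, (A) makes (ii)–(v) equivalent, and (B) shows that (iii) implies (i). If (ii) fails, then $E=\{n\ge n_0:\sigma(n)\ge c\}$ is infinite for some $c>0$, and (C) shows that (i) fails.

### Previous work

For $p=1$, Chanturiya [1] proved the estimate (B) and the criterion (i)$\Leftrightarrow$(iii), with an inessential difference in the range of summation. The five-way equivalence for general $p$ is due to Esslamzadeh, Goodarzi, Hormozi and Lind [3, Theorem 5.2]. They assume (H), and also that $\nu$ and $\nu^p$ are concave and that $a_k\to0$. Their proof adapts Chanturiya's method. I know of no later simplification.

The proof in [3] has seven preparatory lemmas. Sufficiency rests on an estimate of Nikol'skii. For necessity, oscillating blocks are truncated by means of two auxiliary sequences so that their supports become disjoint. A subsequence satisfying five conditions is chosen, and the modulus of $p$-variation of the sum is estimated by cases. The argument also quotes a lemma of Oskolkov and an estimate of Stechkin, and refers to [1] for two steps.

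### What is new

The contribution is the proof. It uses none of the quoted results, no truncation and no auxiliary cutoff sequences. Two changes make this possible.

1. We make the blocks almost disjoint with respect to a *sequence of seminorms*, and let their supports overlap. All estimates then concern a single block.
2. We bound the modulus of $p$-variation of a block $g$ through the ordinary variation of $|g|^p\operatorname{sgn}g$. This takes a few lines and needs no concavity.

The proof also gives explicit constants, and it does not need the additional hypotheses of [3].

Several ingredients are borrowed. Our blocks are essentially those of [3] without the truncation. Grouping Dirichlet's integral by half-periods is classical and underlies the tests of Salem [4] and Waterman [5]. The selection in Section 5 is a gliding hump argument; versions of that method with rates were developed by Dickmeis and Nessel [2]. Everything we need is proved below.

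### Notation

For $m\ge1$ define the seminorm
$$
q_m(f)=\max\Big\{\frac{\omega(f,1/m)}{\omega(1/m)},\ \frac{v_p(m,f)}{\nu(m)}\Big\}.
$$
Then $f\in H^\omega\cap V_p[\nu]$ if and only if $\sup_m q_m(f)<\infty$. The values $\delta=1/m$ suffice because $\omega(1/m)\le2\omega(\delta)$ when $1/(m+1)\le\delta\le1/m$.

Given $n$, put $N=n+\frac12$ and $h=\pi/N$. Dirichlet's formula is
$$
S_nf(x)=\frac1\pi\int_{-\pi}^{\pi}f(x+t)D_n(t)\,dt,\qquad
D_n(t)=\frac12+\sum_{j=1}^n\cos jt=\frac{\sin Nt}{2\sin(t/2)}.
$$

## 2. Proof of (A)

Let $n\ge n_0$. Passing from $r-1$ to $r$ changes the expression minimized in $\rho(n)$ by $(w-a_r)/r$. Hence $a_{\theta+1}\le w$ if $\theta<n-1$, and $w\le a_\theta$ if $\theta>1$. The latter inequality also holds for $\theta=1$, since $n\ge n_0$. As $a_k$ is nonincreasing,
$$
w\le a_k\quad(k\le\theta),\qquad a_k\le w\quad(\theta<k<n). \tag{1}
$$
In particular,
$$
\rho(n)=\sum_{k=1}^{n-1}\frac{\min(w,a_k)}k. \tag{2}
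$$

Since $\nu(k)^p=ka_k^p$ and $\nu(k-1)^p\ge(k-1)a_k^p$, we have
$$
\varepsilon_k\le a_k. \tag{3}
$$
Therefore $(\nu(k)-\nu(k-1))\,\nu(k)^{p-1}\le\varepsilon_k^p\le\varepsilon_ka_k^{p-1}$. Dividing by $k^{1/p}\nu(k)^{p-1}=ka_k^{p-1}$ gives the first inequality in
$$
\frac{\nu(k)-\nu(k-1)}{k^{1/p}}\le\frac{\varepsilon_k}k\le\frac{a_k}k\le4p\,\big(k^{-1/p}-(k+1)^{-1/p}\big)\nu(k).
$$
The last one holds because $k^{-1/p}-(k+1)^{-1/p}\ge p^{-1}(2k)^{-1-1/p}$ by the mean value theorem. Summing gives $\tau(n)\le\sigma(n)\le\rho(n)\le4p\,\eta(n)$.

Finally,
$$
\eta(n)-\tau(n)=\sum_{k=\theta+1}^{n-1}\Big(\frac{\nu(k-1)}{k^{1/p}}-\frac{\nu(k)}{(k+1)^{1/p}}\Big).
$$
This sum is either empty or telescopes to at most $\nu(\theta)(\theta+1)^{-1/p}\le a_{\theta+1}\le w$. Since $w\le\tau(n)$, we get $\eta(n)\le2\tau(n)$. ∎

## 3. Proof of (B)

The following is a form of Chanturiya's inequality.

**Lemma 1.** *For every $f$ and every $n\ge1$,*
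$$
\|S_nf-f\|\le2\sum_{k=1}^{n+1}\frac1k\min\Big\{\omega\Big(f,\frac\pi n\Big),\ \frac{v_p(k,f)}{k^{1/p}}\Big\}.
$$

*Proof.* Fix $x$ and put $\phi(t)=f(x+t)+f(x-t)-2f(x)$. For $0<s<h$, let $t_k=s+(k-1)h$, $1\le k\le K$, be all the terms of this progression in $(0,\pi]$. Here $K=K(s)\le n+1$. Dirichlet's formula gives
$$
S_nf(x)-f(x)=\frac1\pi\int_0^\pi\phi(t)D_n(t)\,dt=\frac1\pi\int_0^h\sum_{k=1}^K\phi(t_k)D_n(t_k)\,ds. \tag{4}
$$

The numbers $D_n(t_k)=(-1)^{k-1}\sin(Ns)/(2\sin(t_k/2))$ alternate in sign and decrease in modulus. Hence
$$
\Big|\sum_{j=k}^KD_n(t_j)\Big|\le|D_n(t_k)|\le\frac Nk.
$$
For $k=1$ the last bound is $|D_n|\le N$. For $k\ge2$ it follows from $2\sin(t_k/2)\ge2t_k/\pi\ge2(k-1)/N\ge k/N$.

Put $t_0=0$ and $d_k=\phi(t_k)-\phi(t_{k-1})$. Let $d_1^*\ge\dots\ge d_K^*$ be the numbers $|d_k|$ in nonincreasing order. Since $\phi(0)=0$, summation by parts and rearrangement give
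$$
\Big|\sum_{k=1}^K\phi(t_k)D_n(t_k)\Big|
=\Big|\sum_{k=1}^Kd_k\sum_{j=k}^KD_n(t_j)\Big|
\le N\sum_{k=1}^K\frac{|d_k|}k\le N\sum_{k=1}^K\frac{d_k^*}k. \tag{5}
$$

Now $d_k=f([x+t_{k-1},x+t_k])-f([x-t_k,x-t_{k-1}])$, so $d_k^*\le2\omega(f,\pi/n)$. By Minkowski's inequality, any $k$ of the numbers $d_j$ have $\ell^p$-norm at most $2v_p(k,f)$, so $k^{1/p}d_k^*\le2v_p(k,f)$. Insert these two bounds in (5), and then use (4) and $Nh=\pi$. ∎

Suppose that $M=\sup_mq_m(f)<\infty$ and $n\ge n_0$. Then $\omega(f,\pi/n)\le4\omega(f,1/n)\le4Mw$. By Lemma 1 and (2),
$$
\|S_nf-f\|\le8M\sum_{k=1}^{n+1}\frac{\min(w,a_k)}k\le8M\big(\rho(n)+w\big)\le16M\rho(n). \tag{6}
$$
This proves (B). ∎

## 4. A single block

**Lemma 2.** *For each $n\ge n_0$ there is a Lipschitz function $g_n$ with $g_n(0)=0$ and $\|g_n\|\le\omega(1/n)$ such that*

- (a) *$q_m(g_n)\le4$ for all $m\ge1$;*
- (b) *$S_ng_n(0)\ge\sigma(n)/(2\pi)$;*
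- (c) *$S_mg_n(0)=O(1/m)$ as $m\to\infty$ with $n$ fixed.*

*Proof.* Put $b_k=w$ for $1\le k\le\theta$, $b_k=\varepsilon_k$ for $\theta<k<n$, and $b_k=0$ for $k\ge n$. Then $\sum_k b_k/k=\sigma(n)$, and
$$
0\le b_k\le\min(w,a_k),\qquad \sum_{k=1}^mb_k^p\le\nu(m)^p\qquad(k,m\ge1). \tag{7}
$$
The first bound follows from (1) and (3). For $m\le\theta$ the sum equals $mw^p\le ma_m^p=\nu(m)^p$. For $m>\theta$ it is therefore at most $\nu(\theta)^p+\sum_{k=\theta+1}^m\varepsilon_k^p=\nu(m)^p$.

Define
$$
g_n(t)=b_k\sin Nt\quad\text{on }J_k=[(k-1)h,kh],\qquad1\le k<n.
$$
Set $g_n=0$ on the rest of $[-\pi,\pi]$ and extend periodically. The graph consists of consecutive sine arches of heights $b_k\le w$. So $g_n(0)=0$, $\|g_n\|\le w$, and $g_n$ has Lipschitz constant at most $Nw\le2nw$.

(a) The last two bounds give $\omega(g_n,1/m)\le2w\min(1,n/m)$. By subadditivity,
$$
w\le\lceil m/n\rceil\,\omega(1/m)\le2\max(1,m/n)\,\omega(1/m).
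$$
Hence $\omega(g_n,1/m)\le4\omega(1/m)$.

Next put $G=|g_n|^p\operatorname{sgn}g_n$. For every interval $I$,
$$
|g_n(I)|^p\le2^{p-1}|G(I)|,
$$
because $|\alpha-\beta|^p\le|\alpha^p-\beta^p|$ and $(\alpha+\beta)^p\le2^{p-1}(\alpha^p+\beta^p)$ for $\alpha,\beta\ge0$. Write $G=G_1+G_2$, where $G_1$ consists of the arches with $k\le m$ and $G_2$ of those with $k>m$. By (7), the total variation of $G_1$ over any period is $2\sum_{k\le m}b_k^p\le2\nu(m)^p$, and $\|G_2\|\le a_m^p=\nu(m)^p/m$. So any $m$ nonoverlapping intervals in a period satisfy
$$
\sum_{j=1}^m|g_n(I_j)|^p\le2^{p-1}\big(2\nu(m)^p+2m\|G_2\|\big)\le2^{p+1}\nu(m)^p\le\big(4\nu(m)\big)^p.
$$

(b) On $J_k$ we have $0\le2\sin(t/2)\le kh$, and $\int_{J_k}\sin^2Nt\,dt=h/2$. Thus
$$
S_ng_n(0)=\frac1\pi\sum_{k<n}b_k\int_{J_k}\frac{\sin^2Nt}{2\sin(t/2)}\,dt\ge\frac1{2\pi}\sum_{k<n}\frac{b_k}k=\frac{\sigma(n)}{2\pi}.
$$

(c) Since $D_m(t)\sin Nt=D_n(t)\sin\big((m+\frac12)t\big)$,
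$$
S_mg_n(0)=\frac1\pi\sum_{k<n}b_k\int_{J_k}D_n(t)\sin\big((m+\tfrac12)t\big)\,dt.
$$
The function $D_n$ is smooth, so one integration by parts shows that each integral is $O(1/m)$. ∎

## 5. Proof of (C)

Put $L_1=0$ and $L_m(g)=4\pi S_mg(0)/\sigma(m)$ for $m\ge2$. Consider the seminorms
$$
u_m(g)=q_m(g)+|L_m(g)|.
$$
The array $u_m(g_n)$ tends to zero in each index separately.

- *For fixed $m$, $u_m(g_n)\to0$ as $n\to\infty$.* Indeed, $u_m(g)\le C_m\|g\|$ for some constant $C_m$, and $\|g_n\|\le\omega(1/n)\to0$.
- *For fixed $n$, $u_m(g_n)\to0$ as $m\to\infty$.* Since $g_n$ is Lipschitz, $v_p(m,g_n)$ is bounded, while $\nu(m)\to\infty$. Both $\omega(g_n,1/m)$ and $S_mg_n(0)$ are $O(1/m)$, while $m\sigma(m)\ge m\,\omega(1/m)\to\infty$.

Choose $n_1<n_2<\cdots$ in $E$ so that the functions $f_j=g_{n_j}$ satisfy $\|f_j\|\le2^{-j}$ and the sets
$$
F_j=\{m\ge1:\ u_m(f_j)>2^{-j}\}
$$
are pairwise disjoint. This can be done inductively. By the second limit, $F_1\cup\dots\cup F_{j-1}$ is finite. By the first, $F_j$ avoids this finite set once $n_j$ is large enough.

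Let $f=\sum_{j\ge1}f_j$. The series converges uniformly, so $f$ is continuous and $f(0)=0$. Since $q_m$ and $L_m$ are continuous in the supremum norm, $q_m(f)\le\sum_jq_m(f_j)$ and $L_m(f)=\sum_jL_m(f_j)$.

Each $m$ lies in at most one $F_j$. By Lemma 2(a),
$$
q_m(f)\le4+\sum_{j\ge1}2^{-j}=5,
$$
so $f\in H^\omega\cap V_p[\nu]$.

By Lemma 2(b), $L_{n_j}(f_j)\ge2$. Thus $n_j$ lies in $F_j$, and hence in no other $F_i$. Therefore
$$
L_{n_j}(f)\ge2-\sum_{i\ne j}2^{-i}\ge1.
$$
That is, $S_{n_j}f(0)-f(0)\ge\sigma(n_j)/(4\pi)$ for every $j$. This proves (C) and completes the proof of the Theorem. ∎

**Remark.** The proof also determines the worst-case error at every $n\ge n_0$, up to constants depending only on $p$. Testing on $g_n/4$ and using (A) and (6) gives
$$
\frac{\rho(n)}{64\pi p}\le\sup\Big\{\|S_nf-f\|:\ \sup_mq_m(f)\le1\Big\}\le16\rho(n).
$$

## References

[1] Z. A. Chanturiya, *On uniform convergence of Fourier series*, Mat. Sb. (N.S.) **100(142)** (1976), no. 4(8), 534–554.

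[2] W. Dickmeis and R. J. Nessel, *A unified approach to certain counterexamples in approximation theory in connection with a uniform boundedness principle with rates*, J. Approx. Theory **31** (1981), 161–174.

[3] G. H. Esslamzadeh, M. M. Goodarzi, M. Hormozi and M. Lind, *The modulus of $p$-variation and its applications*, arXiv:2011.07411.

[4] R. Salem, *Essais sur les séries trigonométriques*, Actualités Sci. Ind. 862, Hermann, Paris, 1940.

[5] D. Waterman, *On convergence of Fourier series of functions of generalized bounded variation*, Studia Math. **44** (1972), 107–117.
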